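\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bO}{\boldsymbol{0}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
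\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bThe}{\boldsymbol{\Theta}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Vector Gaussian Successive Refinement\\ Beyond Degraded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Guang, Lu, and Chen determined the rate region of vector Gaussian successive refinement when the side information improves from stage to stage. We study the problem without this assumption. For any number of stages, we show that their region, with the convex hull removed, is an outer bound for arbitrary jointly Gaussian side information, and that it is exact under a weaker hypothesis. For two decoders, we determine the region when the side information is degraded in either order, even if each decoder also has a private link. This solves the two-stage vector Gaussian side-information scalable problem. We also determine the two-decoder region for incomparable side information, provided that the conditional entropies of the source differ and the distortions are below an explicit threshold. Gaussian test channels are optimal in all these cases, but not in general. In a bivariate example, a quadratic test channel outperforms the Gaussian ones, even if these may use time sharing and act on blocks of any length. The converse proofs rest on a new three-term extremal inequality.
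\end{abstract}

\begin{IEEEkeywords}
Extremal inequality, Gray-Wyner network, Heegard-Berger problem, rate region, side-information scalable coding, successive refinement, vector Gaussian source.
\end{IEEEkeywords}

\section{Introduction}

In the Wyner-Ziv problem \cite{WZ76}, a source is described to a decoder that holds correlated side information. Heegard and Berger \cite{HB85} and Kaspi \cite{K94} let one description serve decoders with different side information. Steinberg and Merhav \cite{SM04} and Tian and Diggavi \cite{TD07} let the description arrive in stages, and solved the problem when the side information is degraded, improving from each stage to the next. Under the same assumption, Xu, Guang, Lu, and Chen \cite{XGLC21} found the rate region for vector Gaussian sources with covariance distortion constraints.

Much less is known once this assumption is dropped. If the first decoder has the better side information, one obtains the side-information scalable problem of Tian and Diggavi \cite{TD08}. They solved the scalar Gaussian case, but their inner and outer bounds do not meet in general. To our knowledge, the vector Gaussian case has remained open even for two stages. If the side information is incomparable, even the problem with one description and two decoders is open. Watanabe \cite{W13} solved it for products of two oppositely degraded sources. Unal and Wagner \cite{UW17} solved classes of vector Gaussian instances with componentwise, scaled identity, and trace constraints, and Gaussian test channels are optimal in each class. Xu \emph{et al.} \cite{XGLC21} asked whether their technique can reach beyond these classes. All of these two-decoder problems are special cases of the Gray-Wyner network \cite{GW74} with side information. An inner bound for that network is given in \cite{SW13}, and an instance with a lossless component is solved in \cite{BZ18}.

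We prove three results. First, the converse of \cite{XGLC21} needs neither degradedness nor the convex hull (Theorem~\ref{thm:L}). Second, we determine the vector Gaussian Gray-Wyner region for comparable side information, and at small distortions for any side information with unequal conditional entropies (Theorem~\ref{thm:two}). This covers two-stage refinement in both orders, as well as incomparable instances of the Heegard-Berger problem with no common eigenstructure. Third, the natural conjecture that Gaussian test channels are always optimal for two decoders is false (Theorem~\ref{thm:ce}).

The main tool is an extremal inequality in which two of the three side informations need not be comparable. As in \cite{XGLC21,WC19}, it is proved along a monotone path by means of information-estimation relations. There the path deforms the source towards a Gaussian one, in combination with the doubling trick of \cite{GN14}. Here the code is held fixed and the side information moves. In suitable coordinates the conditional entropy of the message has a decreasing gradient, and straight lines can serve as paths. Two borrowed ingredients are essential: the enhancement construction of Weingarten, Steinberg, and Shamai \cite{WSS06}, and the monotonicity property of the minimum mean square error (MMSE) called the variance-drop lemma in \cite{UW17}. The counterexample is in the spirit of the Hermite perturbations of Abbe and Zheng \cite{AZ12}.

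Section~\ref{sec:main} states the results, and Section~\ref{sec:ei} establishes the extremal inequality. Sections~\ref{sec:L}--\ref{sec:ce} prove the three theorems. Section~\ref{sec:end} lists what remains open.

\section{Problem Statement and Main Results}\label{sec:main}

Let $X\sim\mathcal{N}(\bO,\bK_0)$ be $p$-dimensional with $\bK_0\succ\bO$. For $i\in[1:L]$, let $Y_i$ be jointly Gaussian with $X$, and put
\begin{equation}
\bC_i=\cov(X|Y_i)\succ\bO,\qquad \bA_i=\bC_i^{-1}.
\end{equation}
Here $\cov(\cdot|\cdot)$ denotes the MMSE matrix. No order among the $\bC_i$ is assumed. The model of \cite{XGLC21} is the case $\bA_i=\bK_0^{-1}+\bK_i^{-1}$ with $\bC_1\succ\cdots\succ\bC_L$. Let $(X(t),Y_i(t),i\in[1:L])_{t\geq1}$ be i.i.d.\ copies of these vectors, and fix $\bD_i\succ\bO$. The encoder maps $X^n$ to messages $M_i\in\mathcal{M}_i$, $i\in[1:L]$. Decoder $i$ forms $\hat X_i^n$ from $(M_1,\ldots,M_i,Y_i^n)$. Logarithms are natural.

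\begin{definition}\label{def:ach}
A tuple of nonnegative rates is achievable if, for every $\epsilon>0$, there is a code of some length $n$ such that, for all $i$,
\begin{equation}
\frac1n\log|\mathcal{M}_i|\leq R_i+\epsilon,\qquad
\frac1n\sum_{t=1}^n\E\big[(X(t)-\hat X_i(t))(X(t)-\hat X_i(t))^T\big]\preceq\bD_i+\epsilon\bI .
\end{equation}
The set of achievable tuples is denoted by $\cR^*$.
\end{definition}

For positive semidefinite $\bS$ and $\bC$, write
\begin{equation}
\ell(\bS,\bC)=\tfrac12\log|\bI+\bS\bC| .
\end{equation}
This function is nondecreasing and concave in each argument. Let $\cR$ be the set of nonnegative $(R_1,\ldots,R_L)$ such that
\begin{equation}\label{eq:R}
\sum_{j=1}^iR_j\geq\sum_{j=1}^i\big(\ell(\bS_j,\bC_j)-\ell(\bS_{j-1},\bC_j)\big),\qquad i\in[1:L],
\end{equation}
for some matrices satisfying
\begin{equation}\label{eq:chain}
\bO=\bS_0\preceq\bS_1\preceq\cdots\preceq\bS_L,\qquad \bA_i+\bS_i\succeq\bD_i^{-1},\quad i\in[1:L].
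\end{equation}
The main theorem of \cite{XGLC21} says that $\cR^*$ is the convex hull of $\cR$ when $\bC_1\succ\cdots\succ\bC_L$. Below, $(\cdot)_+$ denotes the positive part of a symmetric matrix.

\begin{theorem}\label{thm:L}
For every $L$ and arbitrary side information, $\cR^*\subseteq\cR$. A point of $\cR$ is achievable if its matrices can be chosen so that
\begin{equation}\label{eq:dec}
\ell(\bS_j,\bC_i)-\ell(\bS_{j-1},\bC_i)\leq\ell(\bS_j,\bC_j)-\ell(\bS_{j-1},\bC_j),\qquad 1\leq j<i\leq L.
\end{equation}
In particular, $\cR^*=\cR$ if $\bC_2\succeq\cdots\succeq\bC_L$ and either $\bC_1\succeq\bC_2$ or
\begin{equation}\label{eq:small1}
\tr\{\bD_1(\bA_2-\bA_1)_+\}\leq\log\big(|\bC_1|/|\bC_2|\big).
\end{equation}
\end{theorem}

For two decoders we use a more general model. The encoder produces $(M_0,M_1,M_2)$, and decoder $i\in\{1,2\}$ observes $(M_0,M_i,Y_i^n)$. Let $\cG^*$ be the set of triples $(R_0,R_1,R_2)$ that are achievable in the sense of Definition~\ref{def:ach}. For $L=2$, we have $(R_1,R_2)\in\cR^*$ if and only if $(R_1,0,R_2)\in\cG^*$. Triples $(R,0,0)$ correspond to the Heegard-Berger problem.

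Call $(\bB,\bS_1,\bS_2)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\bO\preceq\bB\preceq\bS_i,\qquad\bA_i+\bS_i\succeq\bD_i^{-1},\qquad i=1,2,
\end{equation}
and consider the constraints
\begin{align}
R_0+R_i&\geq\ell(\bS_i,\bC_i),\qquad i=1,2,\label{eq:ind}\\
R_0+R_1+R_2&\geq\ell(\bS_1,\bC_1)+\ell(\bS_2,\bC_2)-\ell(\bB,\bC_k).\label{eq:sum}
\end{align}
For $k\in\{1,2\}$, let $\cG_k$ be the set of nonnegative triples that satisfy \eqref{eq:ind} and \eqref{eq:sum} for some admissible matrices. Define $\cG_{\rm in}$ in the same way, but require \eqref{eq:sum} for both values of $k$ with the same matrices. This is the Gaussian evaluation of the usual scheme with one common and two private layers \cite{HB85,TD08,SW13}. We write $\|\cdot\|$ for the operator norm.

\begin{theorem}\label{thm:two}
For arbitrary side information, $\cG_{\rm in}\subseteq\cG^*\subseteq\cG_1\cap\cG_2$. Moreover, $\cG^*=\cG_{\rm in}=\cG_1$ in each of the following cases:
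\begin{enumerate}
\item[(a)] $\bC_1\preceq\bC_2$;
\item[(b)] $|\bC_1|<|\bC_2|$ and $\bD_1,\bD_2\preceq d\bI$, where
\begin{equation}\label{eq:d}
d=\frac13\min\left\{\frac1{\|\bA_1\|},\ \frac{1-(|\bC_1|/|\bC_2|)^{1/p}}{\|\bA_1-\bA_2\|}\right\}.
\end{equation}
\end{enumerate}
The same holds with the indices $1$ and $2$ interchanged.
\end{theorem}

Setting the private rate of decoder 1 to zero gives the side-information scalable region.

\begin{corollary}
Let $L=2$ and $\bC_1\preceq\bC_2$. Then $\cR^*$ is the set of nonnegative $(R_1,R_2)$ such that, for some admissible $(\bB,\bS_1,\bS_2)$,
\begin{equation}
R_1\geq\frac12\log\frac{|\bA_1+\bS_1|}{|\bA_1|},\qquad
R_1+R_2\geq\frac12\log\frac{|\bA_2+\bS_2|}{|\bA_2|}+\frac12\log\frac{|\bA_1+\bS_1|}{|\bA_1+\bB|}.
\end{equation}
\end{corollary}

\begin{remark}
For triples $(R,0,0)$, we do not claim that the outer bound $\cG_1\cap\cG_2$ is stronger than the lower bounds of \cite{UW17}. What is new for such triples is the exact rate for arbitrary small covariance constraints in case (b).
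\end{remark}

One would like to remove the hypotheses (a) and (b). Our last result shows that this is impossible, even if $\cG_{\rm in}$ is enlarged in the following two ways. A \emph{block} Gaussian test channel replaces $\bC_i$ by $\bI_m\otimes\bC_i$, uses $mp\times mp$ matrices $\bO\preceq\bB\preceq\bS_i$, and divides the right-hand sides of \eqref{eq:ind} and \eqref{eq:sum} by $m$. Its error covariance at decoder $i$ is the average of the diagonal blocks of $(\bI_m\otimes\bA_i+\bS_i)^{-1}$. \emph{Time sharing} averages each right-hand side and each error covariance over several such channels. The resulting error covariance must be at most $\bD_i$.

\begin{theorem}\label{thm:ce}
Let $X=(X_1,X_2)^T\sim\mathcal{N}(\bO,\bI)$ and $Y_i=X_i+N_i$, where $N_i\sim\mathcal{N}(0,1/8)$ is independent of $X$. There exist $\bD_1,\bD_2\succ\bO$ and $R>0$ such that $(R,0,0)\in\cG^*$, whereas every triple in $\cG_{\rm in}$ satisfies
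\begin{equation}
R_0+R_1+R_2>1.03\,R .
\end{equation}
This inequality persists when block Gaussian test channels of all lengths and time sharing are allowed.
\end{theorem}

\section{An Extremal Inequality}\label{sec:ei}

Fix $n$ and a message $M=\phi(X^n)$ that takes finitely many values. Let $[\bO,\bK]$ denote the set of symmetric matrices between $\bO$ and $\bK$. For $\bC\in[\bO,\bK_0]$, realize the source as
\begin{equation}\label{eq:real}
X(t)=(\bK_0-\bC)^{1/2}\xi(t)+\bC^{1/2}\zeta(t),
\end{equation}
where all $\xi(t)$ and $\zeta(t)$ are independent standard Gaussian vectors. Define
\begin{equation}
f(\bC)=\frac1nH(M|\xi^n),\qquad
\bSig(\bA)=\frac1n\sum_{t=1}^n\cov(X(t)|M,\xi^n),
\end{equation}
where the second definition is for $\bA\succeq\bK_0^{-1}$ and uses $\bC=\bA^{-1}$. In both, $\xi^n$ may be replaced by any i.i.d.\ jointly Gaussian side information $Y^n$ with $\cov(X|Y)=\bC$. Indeed, $\E[X|Y]$ is a sufficient statistic, and its joint law with $X$ depends only on $\bC$.

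We compare $M$ with a Gaussian test channel $\bS^{1/2}X+N$, where $\bS\succeq\bO$ and $N$ is standard Gaussian. Observing this channel reduces the conditional covariance from $\bC$ to $\bP=(\bC^{-1}+\bS)^{-1}$, and we use $\bP$ as the coordinate. Put $\bK_{\bS}=(\bK_0^{-1}+\bS)^{-1}$. The inverse change of variables is
\begin{equation}\label{eq:mob}
\bC=\bP(\bI-\bS\bP)^{-1},\qquad\bP\in[\bO,\bK_{\bS}].
\end{equation}
This map is continuous, because $\bS^{1/2}\bP\bS^{1/2}\preceq\bS^{1/2}\bK_{\bS}\bS^{1/2}\prec\bI$. Its values lie in $[\bO,\bK_0]$: this is clear for $\bP\succ\bO$ and follows by continuity otherwise. With $\bC$ as in \eqref{eq:mob}, set
\begin{equation}\label{eq:g}
g_{\bS}(\bP)=f(\bC)-\ell(\bS,\bC)=f\big(\bP(\bI-\bS\bP)^{-1}\big)+\tfrac12\log|\bI-\bS\bP| .
\end{equation}

\begin{theorem}\label{thm:ei}
Let $\bP,\bQ_1,\bQ_2\in[\bO,\bK_{\bS}]$ with $\bQ_1\preceq\bP$, and let $\mu_1\geq0$ and $\mu_2\geq\nu\geq0$. Suppose that
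\begin{equation}\label{eq:bal}
\mu_1\bQ_1+\mu_2\bQ_2=\nu\bP+\bPsi,\qquad\bPsi\succeq\bO,\qquad\bPsi\bS=\bO .
\end{equation}
Then, for every $n$ and every message $M$,
\begin{equation}\label{eq:ei}
\mu_1g_{\bS}(\bQ_1)+\mu_2g_{\bS}(\bQ_2)\geq\nu g_{\bS}(\bP).
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:ei} says that a combination $\mu_1I(X^n;M|\tilde Y_1^n)+\mu_2I(X^n;M|\tilde Y_2^n)-\nu I(X^n;M|Y^n)$ is at least $n$ times its value for the Gaussian test channel. No order between $\bQ_2$ and $\bP$ is required. Taking $\bQ_2=\bPsi=\bO$ and $\mu_2=\nu$ gives the special case
\begin{equation}\label{eq:ray}
\mu\,g_{\bS}\big(\tfrac{\nu}{\mu}\bP\big)\geq\nu\,g_{\bS}(\bP),\qquad\mu\geq\nu\geq0,\quad\mu>0 .
\end{equation}
\end{remark}

We first study the gradient of $g_{\bS}$ and then prove the theorem. We end the section with a lemma that brings in a distortion constraint.

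\subsection{The Gradient of $g_{\bS}$}

For $\bO\prec\bP\preceq\bK_{\bS}$, define
\begin{equation}\label{eq:Gam}
\bGam(\bP)=\tfrac12\big(\bP^{-1}-\bP^{-1}\bSig(\bP^{-1}-\bS)\bP^{-1}\big),
\end{equation}
where $\bSig(\bP^{-1}-\bS)$ is the value of $\bSig$ at $\bA=\bP^{-1}-\bS$.

\begin{lemma}\label{lem:grad}
\begin{enumerate}
\item[(a)] The function $g_{\bS}$ is continuous on $[\bO,\bK_{\bS}]$, and $g_{\bS}(\bO)=0$. It is differentiable for $\bO\prec\bP\prec\bK_{\bS}$, with gradient $\bGam(\bP)$.
\item[(b)] If $\bO\prec\bP'\preceq\bP\preceq\bK_{\bS}$, then $\bGam(\bP')\succeq\bGam(\bP)$.
\item[(c)] If $\bPsi\succeq\bO$ and $\bPsi\bS=\bO$, then $\tr\{\bPsi\bGam(\bP)\}\geq0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We use the standard facts collected in Lemma~\ref{lem:mmse} of Appendix~\ref{app:mmse}. Put $\bG=\bP^{-1}$ and $\bA=\bG-\bS$.

(a) Continuity and the value at $\bO$ follow from Lemma~\ref{lem:mmse}(a). In the interior,
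\[
g_{\bS}(\bP)=f(\bA^{-1})+\tfrac12\log|\bA|-\tfrac12\log|\bA+\bS| .
\]
By Lemma~\ref{lem:mmse}(b), the gradient of this expression in $\bA$ is $\frac12(\bSig(\bA)-\bP)$. Now use $d\bA=-\bP^{-1}(d\bP)\bP^{-1}$.

(b) Let $\bDel=\bSig(\bA)^{-1}-\bG$, and define $\bG'$ and $\bDel'$ from $\bP'$ in the same way. Then $\bG'\succeq\bG$, and $\bDel'\succeq\bDel$ by Lemma~\ref{lem:mmse}(c). Also $\bG'+\bDel\succeq\bG+\bDel\succ\bO$. The identity $\bG-\bG(\bG+\bDel)^{-1}\bG=\bDel-\bDel(\bG+\bDel)^{-1}\bDel$ gives
\begin{align*}
2\bGam(\bP')&=\bG'-\bG'(\bG'+\bDel')^{-1}\bG'\succeq\bG'-\bG'(\bG'+\bDel)^{-1}\bG'\\
&=\bDel-\bDel(\bG'+\bDel)^{-1}\bDel\succeq\bDel-\bDel(\bG+\bDel)^{-1}\bDel=2\bGam(\bP).
\end{align*}

(c) Since $\bSig(\bA)\preceq\bA^{-1}$, we have $2\bGam(\bP)\succeq\bG-\bG\bA^{-1}\bG=-\bS-\bS\bA^{-1}\bS$. The trace of the last matrix against $\bPsi$ is zero.
\end{IEEEproof}

\subsection{The Monotone Path}

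\begin{IEEEproof}[Proof of Theorem~\ref{thm:ei}]
For $\eta\in(0,1)$, the map $\pi(\bQ)=(1-\eta)\bQ+\frac\eta2\bK_{\bS}$ preserves order and sends $[\bO,\bK_{\bS}]$ into its interior. For $s\in[0,1]$, let
\begin{equation}
\bU_s=\pi(s\bQ_1),\qquad\bW_s=\pi\big((1-s)\bQ_2\big),\qquad\bV_s=\pi\big(s\bP+(1-s)\bQ_2\big).
\end{equation}
Then $\bW_s\preceq\bV_s$. Because $\bQ_1\preceq\bP$, also $\bU_s\preceq\bV_s$. Consider
\begin{equation}
F(s)=\mu_1g_{\bS}(\bU_s)-(\mu_2-\nu)g_{\bS}(\bW_s)-\nu g_{\bS}(\bV_s).
\end{equation}
Parts (a), (b), and (c) of Lemma~\ref{lem:grad}, used in this order, give
\begin{align}
\frac{F'(s)}{1-\eta}&=\mu_1\tr\{\bQ_1\bGam(\bU_s)\}+(\mu_2-\nu)\tr\{\bQ_2\bGam(\bW_s)\}-\nu\tr\{(\bP-\bQ_2)\bGam(\bV_s)\}\nonumber\\
&\geq\tr\{(\mu_1\bQ_1+\mu_2\bQ_2-\nu\bP)\bGam(\bV_s)\}=\tr\{\bPsi\bGam(\bV_s)\}\geq0 .
\end{align}
Hence $F(1)\geq F(0)$. As $\eta\to0$, we have $F(1)\to\mu_1g_{\bS}(\bQ_1)-\nu g_{\bS}(\bP)$ and $F(0)\to-\mu_2g_{\bS}(\bQ_2)$. This proves \eqref{eq:ei}.
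\end{IEEEproof}

\subsection{Incorporating a Distortion Constraint}

\begin{lemma}\label{lem:dist}
Let $\bA\succeq\bK_0^{-1}$, $\bD\succ\bO$, and $\bP=(\bA+\bS)^{-1}$. Suppose that $\bSig(\bA)\preceq\bD+\epsilon\bI$, that $\bO\preceq\bLam\preceq\bQ\preceq\bP$, and that $(\bA+\bS-\bD^{-1})\bLam=\bO$. Then
\begin{equation}
g_{\bS}(\bQ)\geq g_{\bS}(\bQ-\bLam)-\tfrac\epsilon2\tr\{\bA+\bS\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The segment $(1-\eta)(\bQ-s\bLam)+\frac\eta2\bP$, $s\in[0,1]$, lies in the interior of $[\bO,\bK_{\bS}]$ and below $\bP$. Apply the mean value theorem and Lemma~\ref{lem:grad}(b) on this segment, and let $\eta\to0$. We obtain
\begin{align*}
g_{\bS}(\bQ)-g_{\bS}(\bQ-\bLam)\geq\tr\{\bLam\bGam(\bP)\}
\geq\tfrac12\tr\{(\bLam-\bD\bP^{-1}\bLam)\bP^{-1}\}-\tfrac\epsilon2\tr\{\bP^{-1}\bLam\bP^{-1}\}.
\end{align*}
By hypothesis, $\bD\bP^{-1}\bLam=\bLam$ and $\bP^{-1}\bLam\bP^{-1}\preceq\bP^{-1}$.
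\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:L}}\label{sec:L}

\subsection{Achievability}

All our achievability claims follow from superposition coding with nested binning \cite{HB85,SM04,TD08,TCG11}. We use it in the following form, whose standard proof is recalled in Appendix~\ref{app:bin}.

\begin{lemma}\label{lem:bin}
Let $U=(U_j)$ be random vectors indexed by the nodes of a finite rooted tree, with $I(X;U)<\infty$ and $U\to X\to Y_i$ for all $i$. Let $\bar U_j$ collect the variables at the strict ancestors of $j$. Assign to each decoder $i$ a path $\mathcal{P}_i$ that starts at the root. For every $\epsilon>0$ and all large $n$, there is an encoder that maps $X^n$ to one bit string per node, with the following property. Given $Y_i^n$ and the first $n(I(X;U_j|\bar U_j,Y_i)+\epsilon)$ nats of string $j$ for each $j\in\mathcal{P}_i$, decoder $i$ attains an error covariance of at most $\cov(X|Y_i,U_j,j\in\mathcal{P}_i)+\epsilon\bI$.
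\end{lemma}

Given matrices satisfying \eqref{eq:chain}, take the tree to be the path $1,\ldots,L$, with $\mathcal{P}_i=[1:i]$. Let $U_j=(\bS_j-\bS_{j-1})^{1/2}X+Z_j$, where the $Z_j$ are independent standard Gaussian vectors. Then
\begin{equation}
I(X;U_j|\bar U_j,Y_i)=\ell(\bS_j,\bC_i)-\ell(\bS_{j-1},\bC_i),\qquad
\cov(X|Y_i,U_1,\ldots,U_i)=(\bA_i+\bS_i)^{-1}\preceq\bD_i .
\end{equation}
Under \eqref{eq:dec}, the prefix of string $j$ that serves decoder $j$ also serves all later decoders. By \eqref{eq:R}, these prefixes can be packed so that string $j$ lies in $M_1,\ldots,M_j$. The rate tuple is therefore achievable.

The left-hand side of \eqref{eq:dec} equals $\ell(\bS_j-\bS_{j-1},(\bA_i+\bS_{j-1})^{-1})$, which is nondecreasing in $\bC_i$. So if $\bC_2\succeq\cdots\succeq\bC_L$, only the inequality $\ell(\bS_1,\bC_2)\leq\ell(\bS_1,\bC_1)$ needs to be checked. It is immediate if $\bC_1\succeq\bC_2$. Under \eqref{eq:small1}, it follows from $(\bA_1+\bS_1)^{-1}\preceq\bD_1$ and
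\begin{equation}
\log\frac{|\bA_2+\bS_1|}{|\bA_1+\bS_1|}\leq\tr\{(\bA_1+\bS_1)^{-1}(\bA_2-\bA_1)\}\leq\tr\{\bD_1(\bA_2-\bA_1)_+\}\leq\log\frac{|\bA_2|}{|\bA_1|}.
\end{equation}

\subsection{Optimality Conditions}

We apply the Karush-Kuhn-Tucker (KKT) conditions to the largest violation of the rate constraints, instead of to a weighted sum of rates. This is what removes the convex hull.

\begin{lemma}\label{lem:kkt}
Let $\mathcal{S}$ be defined by finitely many affine matrix inequalities that can all be satisfied strictly. Let $F_1,\ldots,F_k$ be continuously differentiable near $\mathcal{S}$, and let $z$ minimize $\max_iF_i$ over $\mathcal{S}$, with value $\tau$. Then there is a probability vector $(\nu_i)$ such that $\sum_i\nu_iF_i(z)=\tau$ and $z$ satisfies the KKT conditions for minimizing $\sum_i\nu_iF_i$ over $\mathcal{S}$.
\end{lemma}

\begin{IEEEproof}
Linearize at $z$ those $F_i$ with $F_i(z)=\tau$. The point $z$ also minimizes the maximum of these linearizations over $\mathcal{S}$. Otherwise, since $\mathcal{S}$ is convex, a short step towards a better point would decrease $\max_iF_i$. In epigraph form, the linearized problem is a semidefinite program satisfying Slater's condition. Its KKT conditions \cite[Sec.~5.9]{BV04} are the asserted ones.
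\end{IEEEproof}

Fix $(R_1,\ldots,R_L)\in\cR^*$. Put $r_j=\ell(\bS_j,\bC_j)-\ell(\bS_{j-1},\bC_j)$ and $F_i=\sum_{j\leq i}(r_j-R_j)$. The $r_j$ are nonnegative, and bounds on $r_1,\ldots,r_L$ successively bound $\bS_1,\ldots,\bS_L$. Hence $\max_iF_i$ attains its minimum $\tau$ under \eqref{eq:chain}. Fix a minimizer. We must show that $\tau\leq0$.

Take $(\nu_i)$ from Lemma~\ref{lem:kkt} and set $\mu_j=\sum_{i\geq j}\nu_i$. Then $1=\mu_1\geq\cdots\geq\mu_L\geq0$ and
\begin{equation}\label{eq:tau}
\tau=\sum_{i=1}^L\mu_i(r_i-R_i).
\end{equation}
The KKT conditions have the same form as in \cite{XGLC21}. There are $\bPsi_i,\bLam_i\succeq\bO$ such that, for $i\in[1:L]$,
\begin{gather}
\mu_i(\bA_i+\bS_i)^{-1}-\mu_{i+1}(\bA_{i+1}+\bS_i)^{-1}=\bPsi_i-\bPsi_{i+1}+\bLam_i,\label{eq:kkt1}\\
\bPsi_i(\bS_i-\bS_{i-1})=\bO,\qquad(\bA_i+\bS_i-\bD_i^{-1})\bLam_i=\bO,\label{eq:kkt2}
\end{gather}
where terms with index $L+1$ are zero. Let $m$ be the last index with $\mu_m>0$. Summing \eqref{eq:kkt1} over $i>m$ shows that $\bPsi_{m+1}=\bO$.

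We now enhance the side information as in \cite{WSS06}. For $i\leq m$, define
\begin{equation}
\bP_i=(\bA_i+\bS_i)^{-1},\quad\bP_i'=(\bA_i+\bS_{i-1})^{-1},\quad
\bQ_i=\bP_i-\frac{\bPsi_i}{\mu_i},\quad\bQ_i'=\bP_i'-\frac{\bPsi_i}{\mu_i},
\end{equation}
and put $\bQ'_{m+1}=\bO$. Then \eqref{eq:kkt1} becomes
\begin{equation}\label{eq:QQ}
\mu_i\bQ_i=\mu_{i+1}\bQ_{i+1}'+\bLam_i,\qquad i\in[1:m].
\end{equation}
Since $\bQ_i'\succeq\bQ_i$, downward induction gives $\bQ_i\succeq\bO$. Thus $\bQ_i\in[\bO,\bK_{\bS_i}]$ and $\bQ_i'\in[\bO,\bK_{\bS_{i-1}}]$.

Write $\bB_i=\bS_i-\bS_{i-1}$. We have $\bP_i(\bI+\bB_i\bP_i')=\bP_i'$ and $\bPsi_i\bB_i=\bB_i\bPsi_i=\bO$. It follows that
\[
\bB_i\bQ_i'=\bB_i\bP_i',\qquad\bQ_i(\bI+\bB_i\bQ_i')=\bQ_i',\qquad
(\bI-\bS_i\bQ_i)(\bI+\bB_i\bQ_i')=\bI-\bS_{i-1}\bQ_i'.
\]
Consequently $\bQ_i$ and $\bQ_i'$ correspond under \eqref{eq:mob} to the same matrix
\begin{equation}
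\tilde\bC_i=\bQ_i(\bI-\bS_i\bQ_i)^{-1}=\bQ_i'(\bI-\bS_{i-1}\bQ_i')^{-1}\in[\bO,\bK_0],
\end{equation}
and
\begin{equation}\label{eq:same}
\ell(\bS_i,\tilde\bC_i)-\ell(\bS_{i-1},\tilde\bC_i)=\tfrac12\log|\bI+\bB_i\bQ_i'|=\tfrac12\log|\bI+\bB_i\bP_i'|=r_i .
\end{equation}

\subsection{Converse}

Given $\epsilon>0$, take a code as in Definition~\ref{def:ach}. Let $f_i$ be the function $f$ of the message $(M_1,\ldots,M_i)$, and let $g_i$ be the function $g_{\bS_i}$ of this message. In particular, $f_0=g_0=0$. Using \eqref{eq:real} with $\bC=\tilde\bC_i$, and then \eqref{eq:same}, we get
\begin{equation}
R_i+\epsilon\geq\frac1nH(M_i|M_1,\ldots,M_{i-1},\xi^n)=f_i(\tilde\bC_i)-f_{i-1}(\tilde\bC_i)=r_i+g_i(\bQ_i)-g_{i-1}(\bQ_i').
\end{equation}
Multiply by $\mu_i$, sum over $i\leq m$, and use \eqref{eq:tau}:
\begin{equation}\label{eq:tel}
L\epsilon-\tau\geq\sum_{i=1}^m\big(\mu_ig_i(\bQ_i)-\mu_{i+1}g_i(\bQ_{i+1}')\big).
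\end{equation}
The distortion constraint of decoder $i$ implies $\bSig(\bA_i)\preceq\bD_i+\epsilon\bI$ for the message $(M_1,\ldots,M_i)$. By \eqref{eq:kkt2} and \eqref{eq:QQ}, Lemma~\ref{lem:dist} applies with $\bQ=\bQ_i$ and $\bLam=\bLam_i/\mu_i$. Together with \eqref{eq:ray}, it yields
\begin{equation}
\mu_ig_i(\bQ_i)+\tfrac\epsilon2\tr\{\bA_i+\bS_i\}\geq\mu_ig_i\Big(\frac{\mu_{i+1}}{\mu_i}\bQ_{i+1}'\Big)\geq\mu_{i+1}g_i(\bQ_{i+1}').
\end{equation}
Substituting into \eqref{eq:tel} gives $\tau\leq L\epsilon+\frac\epsilon2\sum_i\tr\{\bA_i+\bS_i\}$. The matrices $\bS_i$ do not depend on $\epsilon$, so $\tau\leq0$. This proves Theorem~\ref{thm:L}.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\subsection{Achievability}

Take a triple in $\cG_{\rm in}$ and its matrices. Apply Lemma~\ref{lem:bin} with the root $U_0=\bB^{1/2}X+Z_0$ and the two children $U_i=(\bS_i-\bB)^{1/2}X+Z_i$, where the $Z_j$ are independent standard Gaussian vectors. Decoder $i$ needs a prefix of the root string of rate $a_i=\ell(\bB,\bC_i)$. With its own string, it needs a total rate of $b_i=\ell(\bS_i,\bC_i)$. Its error covariance is then $(\bA_i+\bS_i)^{-1}\preceq\bD_i$.

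Put a prefix of the root string of rate $a=\min\{R_0,a_1,a_2\}$ into $M_0$. Put as much as possible of the remaining rate $b_i-a$ into $M_i$, and put the overflow $o_i=\max\{b_i-a-R_i,0\}$ into $M_0$. We need $o_1+o_2\leq R_0-a$. By \eqref{eq:ind}, each $o_i$ is at most $R_0-a$, which suffices unless both are positive. In that case $a<R_0$, so $a=\min\{a_1,a_2\}$, and the required inequality is \eqref{eq:sum} for the minimizing $k$. Hence $\cG_{\rm in}\subseteq\cG^*$.

\subsection{Optimality Conditions}

By symmetry, the outer bound will follow from $\cG^*\subseteq\cG_1$. Fix $(R_0,R_1,R_2)\in\cG^*$ and put
\begin{align*}
F_i&=\ell(\bS_i,\bC_i)-R_0-R_i,\qquad i=1,2,\\
F_3&=\ell(\bS_1,\bC_1)+\ell(\bS_2,\bC_2)-\ell(\bB,\bC_1)-R_0-R_1-R_2 .
\end{align*}
Bounds on $F_1$ and $F_2$ bound all three admissible matrices, so $\max_iF_i$ attains its minimum $\tau$ under \eqref{eq:adm}. Again we must show that $\tau\leq0$.

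Fix a minimizer, let $(\nu_1,\nu_2,\nu)$ be the weights from Lemma~\ref{lem:kkt}, and set $\mu_i=\nu_i+\nu$. Then
\begin{equation}\label{eq:tau2}
\tau=\mu_1\ell(\bS_1,\bC_1)+\mu_2\ell(\bS_2,\bC_2)-\nu\ell(\bB,\bC_1)-\bar R,
\end{equation}
where $\bar R=\nu_1(R_0+R_1)+\nu_2(R_0+R_2)+\nu(R_0+R_1+R_2)$. Write $\bP_i=(\bA_i+\bS_i)^{-1}$ and $\bP=(\bA_1+\bB)^{-1}$. The KKT conditions provide $\bPhi_i,\bLam_i,\bPsi\succeq\bO$ such that
\begin{gather}
\mu_i\bP_i=\bPhi_i+\bLam_i,\qquad\bPhi_1+\bPhi_2=\nu\bP+\bPsi,\label{eq:kkt3}\\
(\bS_i-\bB)\bPhi_i=\bO,\qquad(\bA_i+\bS_i-\bD_i^{-1})\bLam_i=\bO,\qquad\bPsi\bB=\bO .\label{eq:kkt4}
\end{gather}
Let $\bQ_i=\bPhi_i/\mu_i$ if $\mu_i>0$. If $\mu_i=0$, then $\bPhi_i=\bO$, and we let $\bQ_i=\bO$. In both cases
\[
\bO\preceq\bQ_i\preceq\bP_i\preceq\bK_{\bS_i}\preceq\bK_{\bB},\qquad\bQ_1\preceq\bP_1\preceq\bP\preceq\bK_{\bB}.
\]
Since $\mu_2\geq\nu$, all hypotheses of Theorem~\ref{thm:ei} hold with $\bS=\bB$.

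\subsection{Converse}

Given $\epsilon>0$, take a code for $(R_0,R_1,R_2)$. Let the superscripts $(0)$, $(1)$, and $(2)$ refer to the messages $M_0$, $(M_0,M_1)$, and $(M_0,M_2)$. We have
\[
R_0+R_i+2\epsilon\geq f^{(i)}(\bC_i),\qquad
R_1+\epsilon\geq\frac1nH(M_1|M_0,Y_1^n)=f^{(1)}(\bC_1)-f^{(0)}(\bC_1).
\]
Bound the total rate by adding the last inequality to the one for $R_0+R_2$. This gives
\[
\bar R+3\epsilon\geq\mu_1f^{(1)}(\bC_1)+\mu_2f^{(2)}(\bC_2)-\nu f^{(0)}(\bC_1),
\]
which by \eqref{eq:tau2} is the same as
\begin{equation}\label{eq:three}
3\epsilon-\tau\geq\mu_1g^{(1)}_{\bS_1}(\bP_1)+\mu_2g^{(2)}_{\bS_2}(\bP_2)-\nu g^{(0)}_{\bB}(\bP).
\end{equation}
For each $i$ with $\mu_i>0$,
\begin{equation}\label{eq:red}
g^{(i)}_{\bS_i}(\bP_i)+\tfrac\epsilon2\tr\{\bA_i+\bS_i\}\geq g^{(i)}_{\bS_i}(\bQ_i)=g^{(i)}_{\bB}(\bQ_i)\geq g^{(0)}_{\bB}(\bQ_i).
\end{equation}
The first step is Lemma~\ref{lem:dist} with $\bQ=\bP_i$ and $\bLam=\bLam_i/\mu_i$. The second follows from \eqref{eq:g}, because $\bS_i\bQ_i=\bB\bQ_i$ by \eqref{eq:kkt4}. The third holds because $f^{(i)}\geq f^{(0)}$.

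Insert \eqref{eq:red} into \eqref{eq:three} and apply Theorem~\ref{thm:ei} to the message $M_0$. The result is $\tau\leq3\epsilon+\frac\epsilon2\sum_i\tr\{\bA_i+\bS_i\}$. Letting $\epsilon\to0$ proves $\cG^*\subseteq\cG_1$.

\subsection{Matching the Bounds}

It remains to show that $\cG_1\subseteq\cG_{\rm in}$ in cases (a) and (b). In case (a), $\ell(\bB,\bC_1)\leq\ell(\bB,\bC_2)$ for every $\bB\succeq\bO$. So \eqref{eq:sum} for $k=1$ implies \eqref{eq:sum} for $k=2$.

In case (b), let $(\bB,\bS_1,\bS_2)$ be admissible. It suffices to find $\bB'$ with $\bO\preceq\bB'\preceq\bS_i$ for $i=1,2$ and
\begin{equation}\label{eq:goal}
\ell(\bB',\bC_2)\geq\ell(\bB',\bC_1)\geq\ell(\bB,\bC_1).
\end{equation}
Put $\kappa=\|\bA_1-\bA_2\|$ and $\bH_i=\bA_1+\bS_i$. Since $3d\kappa<1$,
\[
\bH_1\succeq\frac1d\bI,\qquad\bH_2\succeq\Big(\frac1d-\kappa\Big)\bI\succeq\frac2{3d}\bI .
\]
Diagonalize $\bH_1$ and $\bH_2$ by a common congruence, and let $\bH$ be their entrywise minimum in that basis. Then $\bH\preceq\bH_i$ and $\bH^{-1}\preceq\bH_1^{-1}+\bH_2^{-1}\preceq3d\bI$. Set $\bB'=\bH-\bA_1$. Clearly $\bB'\preceq\bS_i$, and $\bB'\succeq\bO$ because $3d\|\bA_1\|\leq1$.

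Since $\bA_1+\bB\preceq\bH_i$ for both $i$, Hadamard's inequality in the same basis gives $|\bA_1+\bB|\leq|\bH|$. This is the second inequality in \eqref{eq:goal}. The first follows from \eqref{eq:d}:
\begin{equation}
\frac{|\bA_2+\bB'|}{|\bA_1+\bB'|}=\big|\bI+\bH^{-1/2}(\bA_2-\bA_1)\bH^{-1/2}\big|\geq(1-3d\kappa)^p\geq\frac{|\bA_2|}{|\bA_1|}.
\end{equation}
This proves Theorem~\ref{thm:two}.

\section{Proof of Theorem~\ref{thm:ce}}\label{sec:ce}

In this example $\bC_1=\operatorname{diag}(1/9,1)$ and $\bC_2=\operatorname{diag}(1,1/9)$. The rate $\ell(\bS,\bC)$ of a Gaussian test channel is concave in $\bC$. We use this to derive a bound that all Gaussian test channels obey, and then we violate the bound with a quadratic one.

\subsection{A Lower Bound for Gaussian Test Channels}

Let $u_1=(1/3,1)^T$ and $u_2=(1,-1/3)^T$. Put $\bLam_i=\frac12u_iu_i^T$ and $\bQ_i=\bC_i-\bLam_i$, so that
\begin{equation}
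\bQ_1=\frac12\begin{pmatrix}1/9&-1/3\\-1/3&1\end{pmatrix}\succeq\bO,\qquad
\bQ_2=\frac12\begin{pmatrix}1&1/3\\1/3&1/9\end{pmatrix}\succeq\bO,\qquad
\bQ_1+\bQ_2=\frac{\bC_1+\bC_2}2 .
\end{equation}
Let $\bO\preceq\bB\preceq\bS_i$ and $\bP_i=(\bA_i+\bS_i)^{-1}$. The gradient of $\ell(\bS_i,\cdot)$ at $\bC_i$ is $\frac12\bA_i(\bC_i-\bP_i)\bA_i$. With $w_i=\bA_iu_i$, concavity and monotonicity give
\begin{equation}\label{eq:c1}
\ell(\bS_i,\bC_i)\geq\ell(\bB,\bQ_i)+\tfrac14w_i^T(\bC_i-\bP_i)w_i .
\end{equation}
Next, $|\bI+\bU||\bI+\bV|\geq|\bI+\bU+\bV|$ for all $\bU,\bV\succeq\bO$. Using this and concavity again,
\begin{equation}\label{eq:c2}
\ell(\bB,\bQ_1)+\ell(\bB,\bQ_2)\geq\ell(\bB,\bQ_1+\bQ_2)\geq\tfrac12\ell(\bB,\bC_1)+\tfrac12\ell(\bB,\bC_2).
\end{equation}
Average \eqref{eq:sum} over $k$, and apply \eqref{eq:c1}, \eqref{eq:c2}, and $\bP_i\preceq\bD_i$. Every triple in $\cG_{\rm in}$ thus satisfies
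\begin{equation}\label{eq:glb}
R_0+R_1+R_2\geq\frac14\sum_{i=1}^2w_i^T(\bC_i-\bD_i)w_i .
\end{equation}

For blocks of length $m$, repeat the argument with $\bI_m\otimes\bLam_i$ and $\bI_m\otimes\bQ_i$. After division by $m$, the last term of \eqref{eq:c1} has the same form, with $\bP_i$ replaced by the average diagonal block. This term is affine in the error covariance, so \eqref{eq:glb} also holds under time sharing.

\subsection{A Quadratic Test Channel}

Let $\delta=10^{-3}$, let $N$ be a standard Gaussian variable independent of everything else, and set
\begin{equation}
W=\sqrt\delta\,q(X)+N,\qquad q(x)=\tfrac12x^T\bThe x,\qquad\bThe=\begin{pmatrix}1&2\\2&-1\end{pmatrix}.
\end{equation}
Given $Y_i$, the source is Gaussian with covariance $\bC_i$ and mean $T_ie_i$, where $e_i$ is the $i$th unit vector and $T_i=\frac89Y_i\sim\mathcal{N}(0,8/9)$. Let $\sigma_i^2$ be the conditional variance of $q(X)$ given $Y_i$, and let $v_i$ be the conditional covariance of $X$ with $q(X)$. Both are functions of $T_i$. For $i=1,2$, the Gaussian moment formulas give
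\begin{gather}
\sigma_i^2=T_i^2\,e_i^T\bThe\bC_i\bThe e_i+\tfrac12\tr\{(\bThe\bC_i)^2\}=\frac{37}9T_i^2+\frac{77}{81},\\
v_i=T_i\,\bC_i\bThe e_i,\qquad w_i^Tv_i=T_i\,u_i^T\bThe e_i=\frac73T_i .
\end{gather}
By the maximum entropy property of the Gaussian law,
\begin{equation}
I(X;W|Y_i)\leq\tfrac12\E\log(1+\delta\sigma_i^2)\leq\frac\delta2\,\E\sigma_i^2=\frac\delta2\cdot\frac{373}{81}=:R .
\end{equation}
Estimating $X$ affinely from $W$, separately for each value of $Y_i$, shows that
\begin{equation}
\cov(X|W,Y_i)\preceq\bC_i-\E\left[\frac{\delta\,v_iv_i^T}{1+\delta\sigma_i^2}\right]=:\bD_i .
\end{equation}
We have $\bD_i\succ\bO$, since $v_iv_i^T\preceq\sigma_i^2\bC_i$ by the Cauchy-Schwarz inequality. Lemma~\ref{lem:bin}, applied with the single node $W$, shows that $(R,0,0)\in\cG^*$.

For these $\bD_i$, the inequality $1/(1+x)\geq1-x$ gives
\begin{equation}
w_i^T(\bC_i-\bD_i)w_i\geq\frac{49}9\,\delta\,\E\big[T_i^2(1-\delta\sigma_i^2)\big]
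=\frac{49}9\,\delta\left(\frac89-\frac{7720}{729}\,\delta\right)>\delta\left(\frac{392}{81}-58\delta\right).
\end{equation}
Hence the right-hand side of \eqref{eq:glb} exceeds
\[
\frac{392-81\cdot58\,\delta}{373}\,R=\frac{387.302}{373}\,R>1.03\,R .
\]
This proves Theorem~\ref{thm:ce}.

\section{Conclusion}\label{sec:end}

The converse for vector Gaussian successive refinement holds without any ordering of the side information. For two decoders, Gaussian test channels achieve the whole rate region when the side information is comparable, in either order. They also do so at small distortions when the conditional entropies differ. Theorem~\ref{thm:ce} shows that some such hypothesis is necessary.

We have not determined the region for incomparable side information at all distortions. By Theorem~\ref{thm:ce}, it cannot be obtained by evaluating the usual scheme with Gaussian auxiliary vectors. We also leave open the case $|\bC_1|=|\bC_2|$ at small distortions, and the exact region for three or more stages whose side information is degraded in an arbitrary order.

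\appendices

\section{Preliminaries on Conditional Entropy and MMSE}\label{app:mmse}

We use the matrix I-MMSE relation \cite{PV06}, \cite[Lemma~4]{RPD18} in the following form. Let $V$ have finite second moments and let $N$ be an independent standard Gaussian vector. Then $\bJ\mapsto I(V;\bJ^{1/2}V+N)$ is differentiable for $\bJ\succ\bO$, with gradient $\frac12\cov(V|\bJ^{1/2}V+N)$. Part (c) of the next lemma is the block form of the variance-drop lemma \cite{UW17}; see also \cite[Lemma~4]{WC19}.

\begin{lemma}\label{lem:mmse}
The functions $f$ and $\bSig$ of Section~\ref{sec:ei} have the following properties.
\begin{enumerate}
\item[(a)] The function $f$ is continuous on $[\bO,\bK_0]$, and $f(\bO)=0$.
\item[(b)] We have $\bO\prec\bSig(\bA)\preceq\bA^{-1}$. For $\bA\succ\bK_0^{-1}$, the map $\bA\mapsto f(\bA^{-1})$ is differentiable, with gradient $\frac12(\bSig(\bA)-\bA^{-1})$.
\item[(c)] If $\bA'\succeq\bA\succeq\bK_0^{-1}$, then $\bSig(\bA')^{-1}-\bA'\succeq\bSig(\bA)^{-1}-\bA$.
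\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) For $\bC=\bO$, the message is a function of $\xi^n$. In general, write $X_{\bC}^n$ for the sequence \eqref{eq:real}. Its law does not depend on $\bC$, and $X^n_{\bC'}\to X^n_{\bC}$ pointwise as $\bC'\to\bC$. By Lusin's theorem, there are compact sets of probability arbitrarily close to one on which the restriction of $\phi$ is continuous, hence locally constant. It follows that $\Pr\{\phi(X^n_{\bC'})\neq\phi(X^n_{\bC})\}\to0$. Fano's inequality then gives $f(\bC')\to f(\bC)$.

(b) Let $Y=(\bA-\bK_0^{-1})^{1/2}X+N$, so that $\cov(X|Y)=\bA^{-1}$. Conditioning on $M$ cannot increase the MMSE matrix, which gives the upper bound. Positive definiteness follows from
\[
\tfrac12\log|2\pi e\,\bSig(\bA)|\geq\tfrac1nh(X^n|M,Y^n)\geq h(X|Y)-\tfrac1nH(M)>-\infty .
\]
Since $M\to X^n\to Y^n$ is a Markov chain,
\[
nf(\bA^{-1})=H(M)-\tfrac n2\log|\bK_0\bA|+I(X^n;Y^n|M).
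\]
Apply the I-MMSE relation with $\bJ=\bI_n\otimes(\bA-\bK_0^{-1})$ to the law of $X^n$ given each value of $M$.

(c) Let $Y$ be as in (b), and let $Z=\bH X+N'$, where $\bH=(\bA'-\bA)^{1/2}$ and $N'$ is an independent standard Gaussian vector. Then $\cov(X|Y,Z)=(\bA')^{-1}$. Put $\hat X(t)=\E[X(t)|M,Y^n]$. For a fixed matrix $\bG$, the estimator $\hat X(t)+\bG(Z(t)-\bH\hat X(t))$ has average error covariance
\[
(\bI-\bG\bH)\bSig(\bA)(\bI-\bG\bH)^T+\bG\bG^T .
\]
For $\bG=(\bSig(\bA)^{-1}+\bH^2)^{-1}\bH$, this equals $(\bSig(\bA)^{-1}+\bH^2)^{-1}$. Hence $\bSig(\bA')\preceq(\bSig(\bA)^{-1}+\bA'-\bA)^{-1}$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:bin}}\label{app:bin}

Suppose first that all alphabets are finite. For each node $j$ and each choice of codewords at its ancestors, draw $e^{n(I(X;U_j|\bar U_j)+\epsilon/2)}$ codewords letter by letter from $p(u_j|\bar u_j)$. Label each codeword with an independent, uniformly random bit string. The encoder descends the tree. At each node it selects a codeword that is jointly typical with $X^n$ and the selected ancestors, and it outputs the label.

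Decoder $i$ descends $\mathcal{P}_i$. At each node it looks for the unique codeword that has the received prefix and is jointly typical with $Y_i^n$ and the decoded ancestors. We have
\[
I(X;U_j|\bar U_j)-I(Y_i;U_j|\bar U_j)=I(X;U_j|\bar U_j,Y_i).
\]
Hence the covering, conditional typicality, and packing lemmas show that every step succeeds with probability tending to one, as in the Wyner-Ziv proof \cite[Ch.~11]{EK11}. No decoder uses two different branches, so joint typicality across branches is not needed. Typicality controls all entries of the error covariance at once.

Real-valued variables are handled by quantization, as in \cite{W78}. First replace the $U_j$ and the $Y_i$ by fine finite quantizations $[U_j]$ and $[Y_i]$. Each conditional mutual information above is a signed sum of finite unconditional ones, so it changes arbitrarily little. So do the MMSE matrices, and the reconstructions become bounded.

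Next choose a fine finite quantization $[X]$, and generate the auxiliary variables from $[X]$ with the conditional law of $[U]$ given $[X]$. By martingale convergence, their joint law with $(X,Y_i)$ tends to that of $[U]$ in total variation as $[X]$ is refined. Apply the finite-alphabet result to the source $[X]$. Since $\E\|X-[X]\|^2\to0$, the Cauchy-Schwarz inequality transfers the error covariance bounds from $[X]$ to $X$.

\end{document}
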